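\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\Bdd}{\mathcal{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}

\title{Nuclear $C^*$-algebras without nuclear shape systems}
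\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that shape theory cannot be carried out within the category of nuclear \ca{s}.
For a compact, metrizable space $X$, the algebra $C(X)$ is an inductive limit of nuclear (or just exact) \ca{s} with semiprojective connecting maps if and only if $\dim(X)\leq 1$.
This answers both parts of a problem recorded by Schafhauser, Tikuisis and White.

The underlying result is that every semiprojective morphism from an exact \ca{} to $C(X)$ takes values in the closure of the invertible functions.
It also implies that no exact subalgebra of $C^*(\FF_2)$ is mapped onto $C(\TT^2)$ by abelianization, and that there is a unitary in a quotient \ca{} all of whose lifts generate non-exact \ca{s}.
\end{abstract}

\maketitle

\section{Introduction}

Classical shape theory rests on the fact that every compact metric space is an inverse limit of polyhedra.
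In the noncommutative theory of Blackadar \cite{Bla85}, the role of polyhedra is played by semiprojective \ca{s}, and he asked whether every separable \ca{} is an inductive limit of these, that is, whether it has a \emph{strong shape system}.
Thiel \cite{Thi18} proved that this property passes along shape domination, and thereby established it for many nuclear \ca{s}.

Blackadar was able to set up the theory without answering his question.
He showed that every separable \ca{} has a \emph{shape system}, in which only the connecting morphisms are required to be semiprojective.
The algebras in his system are given by softened relations and are far from nuclear, even if the limit is commutative.
Whether nuclear \ca{s} have a shape theory of their own thus depends on the following problem.

\begin{qst}[{\cite[Problem~LXXXVIII(2)]{STW25}}]
\label{qst:nuclear}
Does every separable, nuclear \ca{} have a strong shape system consisting of nuclear \ca{s}?
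Does it at least have a shape system consisting of nuclear \ca{s}?
\end{qst}

We show that even the second, weaker question has a negative answer, and that it does not help to allow exact \ca{s}.

\begin{thm*}[\ref{prp:commutative}]
Let $X$ be a compact, metrizable space.
Then $C(X)$ has a shape system consisting of exact \ca{s} if and only if $\dim(X)\leq 1$.
\end{thm*}

More generally, an algebra with such a shape system has no quotient $C(X)\otimes\KK(H)$ with $\dim(X)\geq 2$ and $H\neq 0$; see Theorem~\ref{prp:quotient}.
This applies to $C([0,1]^2)$ and to $C_0(\mathbb{R}^2)\otimes\KK$, both of which have strong shape systems by \cite{Thi18}.
Non-exact building blocks are therefore unavoidable in the results of that paper, and its main theorem has no analogue in the nuclear category; see Example~\ref{exa:Thiel}.

These results come from a statement about a single morphism.

\begin{thm*}[\ref{prp:morphism}]
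Let $D$ be a separable, exact \ca{}, let $X$ be a compact, metrizable space, and let $\varphi\colon D\to C(X)$ be semiprojective.
Then every element of $\varphi(D)$ is a limit of invertible functions.
\end{thm*}

This has consequences outside of shape theory.
A separable, nuclear quotient always has a completely positive section \cite{CE76}.
In Corollary~\ref{prp:lifting}, we show that it need not be the image of any exact subalgebra, even if the quotient is $C(\TT)$.

The closest earlier results concern algebras that are themselves semiprojective.
S{\o}rensen and Thiel \cite{ST12} showed that $C(X)$ is semiprojective if and only if $X$ is an absolute neighborhood retract of dimension at most one, and Enders \cite{End16} treated subhomogeneous algebras.
The basic obstruction in dimension two is an almost normal operator with nonzero Fredholm index.
Such an operator can be chosen in the Toeplitz algebra, which is nuclear, so by itself it says nothing about Question~\ref{qst:nuclear}.

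We join many such operators into a network whose branches have as multiplicities the generating projections of a full free product $\CC^2\ast\cdots\ast\CC^2$.
The index behaves like a conserved current in this network.
This forces a corner of $D$ of fixed size to register every branching, which is impossible if $D$ is exact.
The last step combines Euler classes, as used by Villadsen \cite{Vil98}, with a count of finite-dimensional representations.
Degeneracy loci over Grassmannians were recently used by Toms \cite{Tom26} to obstruct uniform property~$\Gamma$, and the connection between exactness and the metric entropy of matrix representations was explored by Pisier \cite{Pis14}.
Our count is derived from a theorem of Brown \cite{Bro06} on amenable traces.

We do not settle Blackadar's question in its unrestricted form, where non-exact building blocks are allowed.

The paper is organized as follows.
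Section~\ref{sec:shape} contains the definitions and the facts about almost commuting operators that we need.
In Section~\ref{sec:free}, we prove the restriction on exact subalgebras of free products.
In Section~\ref{sec:network}, we construct the network and obtain the main technical result, Theorem~\ref{prp:technical}.
The applications are derived in Section~\ref{sec:exact}.

\section{Shape theory and almost commuting tuples}
\label{sec:shape}

In this section, we fix terminology, and we use the theory of Brown, Douglas and Fillmore to produce almost commuting operators with prescribed behavior modulo the compacts.

\begin{pgr}
Morphisms are ${}^*$-homomorphisms.
A morphism $\varphi\colon A\to B$ is \emph{semiprojective} if, for every increasing sequence of ideals $J_m$ in a \ca{} $C$ and every morphism $\sigma\colon B\to C/\overline{\bigcup_m J_m}$, the composition $\sigma\circ\varphi$ lifts to $C/J_m$ for some $m$.
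Composing a semiprojective morphism with any morphism, on either side, gives a semiprojective morphism.

A \emph{shape system} for $A$ is a sequential inductive system of separable \ca{s} $A_k$ with limit $A$ and with semiprojective connecting morphisms.
The morphisms $A_k\to A$ are then semiprojective.
We call the system \emph{exact} or \emph{nuclear} if each $A_k$ is.
Recall that exactness passes to subalgebras, to unitizations and, by a theorem of Kirchberg, to quotients; see \cite{BO08}.
\end{pgr}

\begin{pgr}
\label{pgr:tuples}
By a \emph{tuple} we mean a sequence $x=(x_i)_{i\in\NN}$ of self-adjoint contractions in a unital \ca{}.
Let $F$ be the universal unital \ca{} generated by a tuple, and write $a\mapsto a(x)$ for the unital morphism on $F$ determined by $x$.
The character space of $F$ is the Hilbert cube $Q:=[-1,1]^\NN$.
For closed $X\subseteq Q$, we write $a|_X$ for the image of $a$ in $C(X)$.

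Given a positive element $h\in F$, let $F_h$ be the quotient of $F$ by the ideal generated by $(h-1)_+$.
We say that $x$ is \emph{$h$-admissible} if $\|h(x)\|<1$.
In this case, $a(x)$ is defined for $a\in F_h$.

If $P_l$ are projections with $\|[P_l,x_i]\|\to 0$ for every $i$, then
\begin{equation}
\label{eq:compress}
\lim_l\|a(P_lxP_l)-P_la(x)P_l\|=0 \qquad (a\in F),
\end{equation}
where $a(P_lxP_l)$ is computed in the corner with unit $P_l$.
This is clear for polynomials and follows for all $a$ by density.
\end{pgr}

\begin{pgr}
\label{pgr:BDF}
We refer to \cite{BDF77} and \cite{HR00} for the following facts.
For a compact, metrizable space $Z$, the group $\Ext(Z)$ consists of the unitary equivalence classes of unital embeddings of $C(Z)$ in the Calkin algebra.
It is the odd $K$-homology group of $Z$, and there are Mayer--Vietoris sequences for covers by two closed sets.
The Fredholm index gives a natural exact sequence
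\begin{equation}
\label{eq:UCT}
0\to\Ext^1_\ZZ(K^0(Z),\ZZ)\to\Ext(Z)\xrightarrow{\ \xi\mapsto\ind_\xi\ }\Hom(K^1(Z),\ZZ)\to 0.
\end{equation}

Let $Z\subseteq Q$ be closed and nonempty.
A \emph{model} for $\xi\in\Ext(Z)$ is a tuple of operators that lifts the images of the coordinate functions under some embedding representing $\xi$.
A \emph{compact perturbation} of a tuple is a tuple that differs from it by a compact operator in each entry.
Any two models for $\xi$ are unitarily equivalent up to compact perturbation, and adding a finite-dimensional summand to a model does not change its class.
The zero class has a model that is diagonal in an orthonormal basis and has joint spectrum $Z$.
The direct sum of models for classes on $Z_1$ and $Z_2$ is a model for the sum of their images in $\Ext(Z_1\cup Z_2)$.
\end{pgr}

\begin{lma}
\label{prp:almostCommuting}
Let $Z\subseteq W\subseteq Q$ be closed, and let $T$ be a model for a class $\xi\in\Ext(Z)$ that vanishes in $\Ext(W)$.
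Then there are compact perturbations $x^{(l)}$ of $T$ such that
\[
\limsup_l\|a(x^{(l)})\|\leq\|a|_W\| \qquad (a\in F).
\]
\end{lma}
\begin{proof}
Let $T$ act on $H$, and let $T^0$ be a diagonal model on $\ell^2(\NN)$ for $0\in\Ext(W)$.
Then $T\oplus T^0$ is also a model for $0\in\Ext(W)$.
Hence, it is a compact perturbation of a commuting tuple $y$ with joint spectrum $W$.

The projections $P_l$ onto $H\oplus\CC^l$ commute with $T\oplus T^0$ and converge strongly to~$1$, so $\|[P_l,y_i]\|\to 0$ for each $i$.
By \eqref{eq:compress}, the tuples $P_lyP_l$ satisfy the desired estimate.
Each of them is a model for $\xi$, and is therefore unitarily equivalent to a compact perturbation of $T$.
\end{proof}

\section{Exact subalgebras of free products}
\label{sec:free}

In this section, we consider the universal unital \ca{} $C_K$ generated by projections $f_{k,j}$, for $k=1,\ldots,K$ and $j=1,2$, with $f_{k,1}+f_{k,2}=1$ for each $k$.
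We show that an exact subalgebra of $M_n(C_K)$ cannot detect all of these decompositions of the unit if $K$ is much larger than $n$; see Proposition~\ref{prp:noSelection}.

We write $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, and $\|\cdot\|_2:=r^{-1/2}\|\cdot\|_\HS$ for its normalization on $M_r$.

\begin{lma}
\label{prp:fewOrbits}
Let $E$ be a separable, unital, exact \ca{}, let $G\subseteq E$ be finite, and let $\eps>0$.
Then there is $L\in\NN$ with the following property:
for every $r$, among any $L$ unital morphisms $E\to M_r$ there are two, $\pi$ and $\pi'$, such that $\max_{a\in G}\|u\pi(a)u^*-\pi'(a)\|_2<\eps$ for some unitary $u\in M_r$.
\end{lma}
\begin{proof}
Suppose not.
The tracial state space of $E$ is compact and metrizable.
We therefore find pairs $\pi_i,\pi_i'\colon E\to M_{r_i}$ that admit no such unitary and whose normalized traces converge to the same tracial state $\tau$.
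They induce morphisms $\pi,\pi'$ from $E$ to a tracial ultraproduct $\mathcal{M}$ of the algebras $M_{r_i}$, both with trace $\tau$.

As a limit of traces of finite-dimensional representations, $\tau$ is amenable.
An amenable trace on an exact \ca{} generates a hyperfinite von Neumann algebra \cite[Theorems~3.2.2 and~4.3.3]{Bro06}.
Thus, $\pi$ and $\pi'$ extend to trace-preserving embeddings of a hyperfinite algebra in the finite factor $\mathcal{M}$.
These are unitarily equivalent on each finite-dimensional subalgebra, and hence approximately unitarily equivalent in $\|\cdot\|_2$.
Lifting a suitable unitary from $\mathcal{M}$ to $\prod_iM_{r_i}$ gives a contradiction.
\end{proof}

Let $\Gr(d,r)$ be the Grassmannian of $d$-dimensional subspaces of $\CC^r$.

\begin{lma}
\label{prp:Euler}
Let $N,\rho\geq 1$, let $s=(N^2+1)\rho$, and let $d\geq N\rho$.
On the space $\Gr(d,2d)\times\Gr(\rho,s)\times\Gr(\rho,s)$, let $\mathcal{F}_1$ be the tautological bundle of the first factor, let $\mathcal{F}_2$ be its orthogonal complement, and let $\mathcal{S}_1,\mathcal{S}_2$ be the tautological bundles of the other two factors.
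Then the bundle
\[
\Hom(\mathcal{S}_1,\mathcal{F}_1)^{\oplus N}\oplus\Hom(\mathcal{S}_2,\mathcal{F}_2)^{\oplus N}
\]
has nonzero rational Euler class.
\end{lma}
\begin{proof}
We use standard Schubert calculus; see \cite{Ful97}.
Write $s_\lambda(\mathcal{A})$ for the Schur polynomial in the Chern roots of $\mathcal{A}$, and $\lambda'$ for the transpose of a partition $\lambda$.
The cohomology of the first factor has the basis $s_\lambda(\mathcal{F}_1^*)=s_{\lambda'}(\mathcal{F}_2)$, with $\lambda$ in the $d\times d$ box.
The other factors have the bases $s_\lambda(\mathcal{S}_1)$ and $s_\lambda(\mathcal{S}_2^*)$, where $\lambda$ has at most $\rho$ rows and at most $s-\rho$ columns.
The Schur classes of all other partitions vanish.
The structure constants are nonnegative, and $s_{\lambda+\mu}$ occurs in $s_\lambda s_\mu$.

Up to sign, the class in question is $e(\mathcal{S}_1\otimes\mathcal{F}_1^*)^N e(\mathcal{S}_2^*\otimes\mathcal{F}_2)^N$.
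For bundles $\mathcal{A}$ and $\mathcal{B}$ of ranks $\rho$ and $d$, we have
\[
e(\mathcal{A}\otimes\mathcal{B})=\sum_{\lambda\subseteq(d^\rho)}s_\lambda(\mathcal{A})\,s_{(d-\lambda_\rho,\ldots,d-\lambda_1)'}(\mathcal{B});
\]
see \cite[I.4, Example~5]{Mac95}.
Set $a:=N\rho$.
The term with $\lambda=(a^\rho)$ shows that $s_\kappa(\mathcal{A})s_\mu(\mathcal{B})$ occurs in $e(\mathcal{A}\otimes\mathcal{B})^N$, where $\kappa:=((Na)^\rho)$ and $\mu:=(a^{d-a})$.
Our class is therefore a nonnegative combination of basis elements in which
\[
s_\kappa(\mathcal{S}_1)\,s_\kappa(\mathcal{S}_2^*)\,s_{\mu+\mu'}(\mathcal{F}_1^*)
\]
occurs.
This is itself a basis element, since $Na=s-\rho$ and since $\mu+\mu'$ fits in the $d\times d$ box.
\end{proof}

Given a tracial state $\tau$ on $C_K$, we also write $\tau$ for its unnormalized extension $\Tr\otimes\tau$ to matrices over $C_K$.
In the next result, it is important that the bound on $K$ does not depend on $M$.

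\begin{prp}
\label{prp:noSelection}
Let $1\leq n\leq N$, let $M\geq 1$, and let $E\subseteq M_n(C_K)$ be an exact subalgebra containing the unit.
For $k=1,\ldots,K$ and $j=1,2$, let $v_{k,j}$ be a contractive $N\times Mn$ matrix with entries in $f_{k,j}C_K$.
Assume that the elements $b_{k,j}:=v_{k,j}^*v_{k,j}$ belong to $M_M(E)$, and that
\[
\tau(b_{k,1}+b_{k,2})\geq\frac{1}{2N}
\]
for every $k$ and every tracial state $\tau$ on $C_K$.
Then $K\leq 256N^4(N^2+1)$.
\end{prp}
\begin{proof}
Assume that $K>256N^4(N^2+1)$.
Let $\eps\in(0,1)$ and $\rho\in\NN$, to be chosen at the end in this order.
Set
\[
s:=(N^2+1)\rho,\quad m:=2s,\quad r:=8Nm,\quad R:=Mnr,\quad \eta:=m/R.
\]
The first four numbers are fixed multiples of $\rho$, and $\eta$ is independent of $\rho$.

Let $Y:=\Gr(r/2,r)^K$.
A point $y\in Y$ defines a unital morphism $C_K\to M_r$, sending $f_{k,1}$ to the projection onto the $k$th subspace.
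We obtain matrices $v_{k,j}(y)$ and positive contractions $b_{k,j}(y)\in M_R$ that depend continuously on $y$.

For each $y$ and $k$, there is $j=j(y,k)$ with $\Tr b_{k,j}(y)\geq r/(4N)=2m$.
The eigenvalues below $\eta$ contribute at most $\eta R=m$ to this trace.
Hence, there is a projection $\Pi_{y,k}$ of rank $m$ onto a span of eigenvectors of $b_{k,j}(y)$ with eigenvalues at least $\eta$.

\emph{Step 1: Nets.}
Apply Lemma~\ref{prp:fewOrbits} to the matrix entries of the $b_{k,j}$ and to the representations $E\to M_{nr}$ given by points of $Y$.
We obtain $L$, depending on $\eps$ but not on $\rho$, such that all families $(b_{k,j}(y))_{k,j}$ lie within $\|\cdot\|_2$-distance $\eps/4$ of at most $L$ orbits of the unitary group $U(nr)$.

By comparing volumes, a subset of the unit ball of a normed space of real dimension $q$ has a $\delta$-net with at most $(3/\delta)^q$ elements, for $\delta\leq 1$.
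Using an $\eps/8$-net in $U(nr)$ for the operator norm, we find $Y_0\subseteq Y$ with
\[
|Y_0|\leq L\,(24/\eps)^{2N^2r^2}
\]
such that for every $y\in Y$ there is $y_0\in Y_0$ with
\begin{equation}
\label{eq:net}
\|b_{k,j}(y)-b_{k,j}(y_0)\|_\HS\leq\eps\sqrt{R}\qquad\text{for all }k,j.
\end{equation}
Let $\mathcal{W}$ be an $\eps$-net, for the operator norm, in the set of isometries $\CC^\rho\to\CC^s$, with $|\mathcal{W}|\leq(3/\eps)^{2\rho s}$.

\emph{Step 2: A zero of a section.}
Let $S_{k,j}\colon\CC^s\to\CC^R$ be any linear maps of norm at most $3$.
The map $v_{k,j}(y)S_{k,j}$ takes values in the sum of $N$ copies of the range of $f_{k,j}(y)$.
Restricting these maps to $\rho$-dimensional subspaces of $\CC^s$, we obtain a section of the $K$-fold Cartesian power of the bundle in Lemma~\ref{prp:Euler}, with $d=r/2$.
By the K\"unneth formula, its Euler class is nonzero, so the section has a zero.
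Thus, there are $y\in Y$ and isometries $W_{k,j}\colon\CC^\rho\to\CC^s$ with $b_{k,j}(y)S_{k,j}W_{k,j}=0$ for all $k,j$.

Choose $y_0$ as in \eqref{eq:net}.
For each $k$, let $j=j(y_0,k)$, and choose $W_k\in\mathcal{W}$ within $\eps$ of $W_{k,j}$.
Then $\|b_{k,j}(y_0)S_{k,j}W_k\|_\HS\leq 3\eps\sqrt{R}+3\eps\sqrt{\rho}$.
We have therefore found $y_0\in Y_0$ and $W_1,\ldots,W_K\in\mathcal{W}$ such that
\begin{equation}
\label{eq:event}
\|\Pi_{y_0,k}\,S_{k,j(y_0,k)}\,W_k\|_\HS\leq\theta:=6\eps\sqrt{R}/\eta\qquad(k=1,\ldots,K).
\end{equation}

\emph{Step 3: Random maps.}
Let all entries of the $S_{k,j}$ be independent, centered, complex Gaussians of variance $1/R$.
Since $s\leq R$, the probability that all $S_{k,j}$ have norm at most $3$ tends to $1$ as $\rho\to\infty$.

Fix $y_0$ and $W_1,\ldots,W_K$.
The matrices in \eqref{eq:event} are then independent $m\times\rho$ Gaussian matrices, each with density at most $(R/\pi)^{m\rho}$.
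A ball of radius $\theta$ in $\CC^{m\rho}$ has volume $(\pi\theta^2)^{m\rho}/(m\rho)!$.
So each inequality in \eqref{eq:event} has probability at most
\[
\left(\frac{eR\theta^2}{m\rho}\right)^{m\rho}=(c\eps)^{2m\rho},
\]
with $c$ independent of $\rho$ and $\eps$.
The probability that \eqref{eq:event} holds for some choice of $y_0,W_1,\ldots,W_K$ is thus at most
\[
L\,(24/\eps)^{2N^2r^2}\,(3/\eps)^{2K\rho s}\,(c\eps)^{2Km\rho}
=L\,(c_1\eps^\gamma)^{\rho^2},
\]
where $c_1$ is independent of $\rho$ and $\eps$, and
\[
\gamma=2K(N^2+1)-512N^4(N^2+1)^2>0.
\]
Choose $\eps$ with $c_1\eps^\gamma<1$.
Then this probability tends to $0$ as $\rho\to\infty$, which contradicts Step~2.
\end{proof}

\section{Exact algebras of almost commuting elements}
\label{sec:network}

In this section, we prove that exact subalgebras of $F_h$ see no two-dimensional topology in the set $\{h<1\}\subseteq Q$; see Theorem~\ref{prp:technical}.
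We first show that on a polyhedron, an obstruction to approximation by invertible functions can always be detected by an integer-valued index.

\begin{lma}
\label{prp:index}
Let $U$ be a compact polyhedron, and let $g\in C(U)$ be a function that is not a limit of invertible functions.
Then there are $w\in\CC$, $\delta>0$ and a class $\xi\in\Ext(\{|g-w|\geq\delta\})$ that vanishes in $\Ext(U)$ and satisfies $\ind_\xi(g-w)\neq 0$.
\end{lma}
\begin{proof}
We use integral \v{C}ech cohomology.
For an open disc $\Delta\subseteq\CC$ with center $w$, set $Z_\Delta:=U\setminus g^{-1}(\Delta)$, and let $c_\Delta\in H^2(U,Z_\Delta)$ be the coboundary of $[g-w]\in H^1(Z_\Delta)$.
If $\Delta\subseteq\Delta'$, then $c_\Delta$ maps to $c_{\Delta'}$.

Suppose that $\Delta$ has center $0$ and radius $\eps$, and that $c_\Delta=0$.
By homotopy extension, $g/|g|$ then extends from $Z_\Delta$ to a unitary $u\in C(U)$, and $u\cdot\max(|g|,\eps)$ is an invertible function within $2\eps$ of $g$.
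Hence, $c_{\Delta_0}\neq 0$ for some disc $\Delta_0$.

We claim that some $c_\Delta$ has infinite order.
Suppose not, and let $p$ be a prime dividing the order of $c_{\Delta_0}$.
Let $\Delta_1,\ldots,\Delta_m\subseteq\Delta_0$ be disjoint discs, and set $Z:=\bigcap_iZ_{\Delta_i}$.
The order of each $c_{\Delta_i}$ is divisible by $p$, so the group $H^2(U,Z)=\bigoplus_iH^2(U,Z_{\Delta_i})$ contains $(\ZZ/p)^m$.
On the other hand, with $G$ the image of $H^1(U)$ in $H^1(Z)$, there is an exact sequence
\[
0\to H^1(Z)/G\to H^2(U,Z)\to H^2(U).
\]
Since $H^1(Z)$ is torsion-free, multiplication by $p$ embeds the subgroup of $H^1(Z)/G$ annihilated by $p$ in $G/pG$.
So $m$ is bounded by the number of generators of $H^1(U)\oplus H^2(U)$.
As $m$ was arbitrary, this proves the claim.

Let $c_{\Delta'}$ have infinite order, and let $\Delta$ be a smaller concentric disc, with center $w$ and radius $\delta$.
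After subdividing, there is a subpolyhedron $P$ with $Z_{\Delta'}\subseteq P\subseteq Z_\Delta$.
No nonzero multiple of $[g-w]\in H^1(P)$ extends to $U$.
By taking determinants, the same holds in $K^1(P)$.
This group is finitely generated, so there is a homomorphism $K^1(P)\to\ZZ$ that vanishes on the image of $K^1(U)$ but not on $[g-w]$.
By \eqref{eq:UCT}, it is the index map of a class in $\Ext(P)$ whose image in $\Ext(U)$ lies in the finite group $\Ext^1_\ZZ(K^0(U),\ZZ)$.
A nonzero multiple of this class vanishes in $\Ext(U)$, and we let $\xi$ be its image in $\Ext(Z_\Delta)$.
\end{proof}

\begin{thm}
\label{prp:technical}
Let $h\in F$ be positive, let $X\subseteq Q$ be a closed set on which $h<1$, and let $D\subseteq F_h$ be an exact subalgebra containing the unit.
Then $z|_X$ is a limit of invertible functions for every $z\in D$.
\end{thm}
\begin{proof}
The element $z$ defines a continuous function $g$ on the open set $O:=\{h<1\}$.
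Let $\mathrm{pr}_d\colon Q\to Q$ set all but the first $d$ coordinates to zero.
For large $d$, the set $\mathrm{pr}_d(X)$ lies in a compact polyhedron contained in $O$, and $g\circ\mathrm{pr}_d\to g$ uniformly on $X$.
It is therefore enough to treat the case that $X$ is a compact polyhedron $U$.

Assume that $g\in C(U)$ is not a limit of invertible functions.
We apply Lemma~\ref{prp:index} and replace $z$ by $(z-w)/\delta$.
Writing $U_t:=\{|g|\geq t\}\subseteq U$, we then have a class $\xi\in\Ext(U_1)$ that vanishes in $\Ext(U)$, with $\nu:=\ind_\xi(g)\neq 0$.
We will contradict Proposition~\ref{prp:noSelection}.

\smallskip
\emph{Step 1: Levels.}
Let $t\in(0,1)$, and set $\Gamma_t:=\{|g|=t\}\subseteq U$.
The Mayer--Vietoris sequence for $U=\{|g|\leq t\}\cup U_t$ provides $\xi_t\in\Ext(\Gamma_t)$ that has the same image as $\xi$ in $\Ext(U_t)$.
It follows that:
\begin{itemize}
\item $\ind_{\xi_t}(g)=\nu$, and in particular $\Gamma_t$ is nonempty;
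\item $\xi_t$ vanishes in $\Ext(U)$;
\item $\xi_s$ and $\xi_t$ have the same image in $\Ext(U_{\min(s,t)})$.
\end{itemize}
Fix models $T_t^+$ for $\xi_t$ and $T_t^-$ for $-\xi_t$, acting on Hilbert spaces $H_t^+$ and $H_t^-$.

\smallskip
\emph{Step 2: Arrows.}
An \emph{arrow} is a pair $\alpha=(s,t)$ of distinct elements of $(0,1)\cup\{\ast\}$.
It starts at $s$ and ends at $t$, and its \emph{levels} are its entries other than $\ast$.
We set $H_\ast^\pm:=0$ and $H_\alpha:=H_s^-\oplus H_t^+$.

Apply Lemma~\ref{prp:almostCommuting} to $T_s^-\oplus T_t^+$, with $W=U_{\min(s,t)}$ if $\alpha$ has two levels, and with $W=U$ otherwise.
We obtain an $h$-admissible compact perturbation $x_\alpha$ of $T_s^-\oplus T_t^+$.
Let $\pi_\alpha\colon D\to\Bdd(H_\alpha)$ be evaluation at $x_\alpha$.
If $\alpha$ has two levels, then $g$ is invertible on $W$, and we arrange that
\begin{equation}
\label{eq:invertible}
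\pi_\alpha(z)\text{ is invertible.}
\end{equation}
To do so, use the estimate of the lemma for $a\tilde{z}-1$ and $\tilde{z}a-1$, where $\tilde{z}\in F$ lifts $z$ and $a|_W=1/g$.

In every case, $\pi_\alpha(z)$ is essentially normal, and its essential spectrum lies in the circles about $0$ whose radii are the levels of $\alpha$.
Set $w_\alpha:=(s+t)/2$ if $\alpha$ has two levels, and $w_\alpha:=0$ otherwise.
Let $N(\alpha)$ be the sum of the dimensions of the kernel and the cokernel of the Fredholm operator $\pi_\alpha(z)-w_\alpha$.

\smallskip
\emph{Step 3: The network.}
Since $(0,1/3)$ is uncountable, there are $N\in\NN$ and distinct $t_1,t_2,\ldots\in(0,1/3)$ such that the arrows
\[
\alpha_{k,j}:=(t_k,\ t_k+j/3)\qquad(k\geq 1,\ j=1,2)
\]
all satisfy $N(\alpha_{k,j})\leq N$.
Set $\alpha_0:=(\ast,t_1)$, and enlarge $N$ so that $N(\alpha_0)\leq N$.
Only now, fix $K>256N^4(N^2+1)$.

Let $\mathcal{A}$ consist of the arrows
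\[
\alpha_0,\qquad \alpha_{k,j},\qquad \beta_{k,j}:=(t_k+j/3,\ t_{k+1}),\qquad \alpha_\infty:=(t_{K+1},\ast),
\]
for $k=1,\ldots,K$ and $j=1,2$, and let $\Lambda$ be the set of their levels.
Thus, the network splits into two branches at each $t_k$ with $k\leq K$, and these meet again at $t_{k+1}$.
Distinct arrows in $\mathcal{A}$ have distinct sets of levels.

\smallskip
\emph{Step 4: Conservation of the index.}
Let $\bar{D}$ be the image of $D$ under $\bigoplus_{\alpha\in\mathcal{A}}\pi_\alpha$, and let $J$ be its ideal of compact operators.
We regard each $\pi_\alpha$ as a representation of $\bar{D}$.
We have $J\cong\bigoplus_\sigma\KK(H_\sigma)$, where $\sigma$ runs through the classes of irreducible representations of $J$.
Extend each $\sigma$ to $\bar{D}$, and choose a minimal projection $p_\sigma$ in the corresponding summand.
The multiplicity of $\sigma$ as a subrepresentation of $\pi_\alpha$ is the rank $\mu_\alpha(\sigma)$ of $\pi_\alpha(p_\sigma)$.
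Every $\sigma$ occurs in at least one $\pi_\alpha$.

The image $\dot{z}$ of $z$ in $\bar{D}/J$ is normal, with spectrum in the circles with radii in $\Lambda$.
For $t\in\Lambda$, let $\phi_t$ be the function that equals $\zeta/t$ on the circle $|\zeta|=t$ and equals $1$ on the other circles.
The index map sends the unitary $\phi_t(\dot{z})$ to a finite sum
\[
\partial_t=\sum_\sigma n_t(\sigma)[p_\sigma]\in K_0(J),
\]
which vanishes in $K_0(\bar{D})$.
By naturality, $n_t(\sigma)$ is the Fredholm index of the image under $\sigma$ of a lift of $\phi_t(\dot{z})$.

Suppose that $\sigma$ occurs in $\pi_\alpha$.
The essential spectrum of $\sigma(z)$ is contained in that of $\pi_\alpha(z)$.
Hence, $n_t(\sigma)=0$ unless $t$ is a level of $\alpha$, and $\ind(\sigma(z)-w_\alpha)=n_t(\sigma)$ for the largest level $t$ of $\alpha$.
If $\alpha$ has two levels $s$ and $t$, then \eqref{eq:invertible} gives
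\begin{equation}
\label{eq:balance}
n_s(\sigma)+n_t(\sigma)=\ind\sigma(z)=0.
\end{equation}

Call $\sigma$ \emph{charged} if $n_t(\sigma)\neq 0$ for some $t$.
There are finitely many charged representations.
By the previous paragraph, if a charged $\sigma$ occurs in $\pi_\alpha$, then $\{t:n_t(\sigma)\neq 0\}$ is the set of levels of $\alpha$.
So each charged $\sigma$ occurs in exactly one $\pi_\alpha$.
Let $\Sigma_\alpha$ be the set of charged representations that occur in $\pi_\alpha$.
For an arrow $\alpha$ ending at a level $t$, set
\[
c_\alpha:=\sum_{\sigma\in\Sigma_\alpha}n_t(\sigma)[p_\sigma].
\]
Counting kernels and cokernels of $\pi_\alpha(z)-w_\alpha$, we obtain
\begin{equation}
\label{eq:bound}
\sum_{\sigma\in\Sigma_\alpha}\mu_\alpha(\sigma)\,|n_t(\sigma)|\leq N(\alpha).
\end{equation}
Naturality of the index map for $\pi_{\alpha_0}$ gives
\begin{equation}
\label{eq:source}
\sum_{\sigma\in\Sigma_{\alpha_0}}\mu_{\alpha_0}(\sigma)\,n_{t_1}(\sigma)=\ind\pi_{\alpha_0}(z)=\nu.
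\end{equation}
For $t\in\Lambda\setminus\{t_{K+1}\}$, equation \eqref{eq:balance} shows that $\partial_t$ is the sum of the $c_\alpha$ over the arrows ending at $t$, minus the sum over the arrows starting at $t$.
Since each $\partial_t$ vanishes in $K_0(\bar{D})$, induction along the network yields
\begin{equation}
\label{eq:conservation}
c_{\alpha_0}=c_{\alpha_{k,1}}+c_{\alpha_{k,2}}\quad\text{in }K_0(\bar{D})\qquad(k=1,\ldots,K).
\end{equation}

\smallskip
\emph{Step 5: Joining the arrows.}
Define projections $f_\alpha\in C_K$ by
\[
f_{\alpha_0}:=f_{\alpha_\infty}:=1,\qquad f_{\alpha_{k,j}}:=f_{\beta_{k,j}}:=f_{k,j}.
\]
For $t\in\Lambda$, the $f_\alpha$ of the arrows ending at $t$ add up to a projection $f_t$, and those of the arrows starting at $t$ add up to the same projection.
Let $H:=\bigoplus_{t\in\Lambda}(H_t^+\oplus H_t^-)$, which contains each $H_\alpha$ as a subspace.
In $\Bdd(H)\otimes_{\min}C_K$, we then have two orthogonal decompositions of one projection:
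\[
P:=\sum_{\alpha\in\mathcal{A}}1_{H_\alpha}\otimes f_\alpha=\sum_{t\in\Lambda}1_{H_t^+\oplus H_t^-}\otimes f_t.
\]
The tuple $x:=\sum_\alpha x_\alpha\otimes f_\alpha$, in the corner with unit $P$, is $h$-admissible.
Evaluation at $x$ is given on $D$ by $\psi(a)=\sum_\alpha\pi_\alpha(a)\otimes f_\alpha$, so $\psi$ factors through $\bar{D}$.

Each $T_t^+\oplus T_t^-$ is a model for the zero class, and hence a compact perturbation of a diagonal tuple $T^0_t$.
Therefore, $x$ agrees with $\sum_tT_t^0\otimes f_t$ modulo $\KK(H)\otimes C_K$.
Let $P_{t,l}$ be the projection onto the first $l$ vectors of a basis that diagonalizes $T^0_t$, and set $P_l:=\sum_tP_{t,l}\otimes f_t$.
These projections form an approximate unit for $P(\KK(H)\otimes C_K)P$, and $\|[P_l,x_i]\|\to 0$ for each $i$.

By \eqref{eq:compress}, the tuple $P_lxP_l$ is $h$-admissible for large $l$.
Let $\psi_l$ be evaluation at this tuple, and set
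\[
E_l:=\psi_l(D)\subseteq P_l(\KK(H)\otimes C_K)P_l.
\]
This is an exact \ca{} with unit $P_l$.
Again by \eqref{eq:compress}, the $\psi_l$ induce a unital morphism $\bar{D}\to\prod_lE_l/\bigoplus_lE_l$, and $\psi_l(a)\to\psi(a)$ in norm whenever $\psi(a)\in\KK(H)\otimes C_K$.

Lift the images of the $p_\sigma$, for charged $\sigma$, to pairwise orthogonal projections $(p_{\sigma,l})_l$ in $\prod_lE_l$.
For $\sigma\in\Sigma_\alpha$, we have $p_{\sigma,l}\to\pi_\alpha(p_\sigma)\otimes f_\alpha$.
The relations \eqref{eq:conservation} are implemented by finitely many partial isometries in matrix algebras over $\bar{D}$.
Thus, for a sufficiently large $l$, the algebra $E:=E_l$ and the projections $q_\sigma:=p_{\sigma,l}\in E$ have the following properties:
\begin{enumerate}[\quad(a)]
\item
for $\sigma\in\Sigma_\alpha$, the projection $q_\sigma$ is Murray--von Neumann equivalent in $\KK(H)\otimes C_K$ to $1_{\mu_\alpha(\sigma)}\otimes f_\alpha$;
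\item
the relations \eqref{eq:conservation} hold in $K_0(E)$, where the $c_\alpha$ are now formed with $q_\sigma$ in place of $p_\sigma$.
\end{enumerate}

\smallskip
\emph{Step 6: The corner at the source.}
Let $q_0$ be the sum of the $q_\sigma$ with $\sigma\in\Sigma_{\alpha_0}$, and let $q_{k,j}$ be the sum of those with $\sigma\in\Sigma_{\alpha_{k,j}}$.
By (a), \eqref{eq:bound} and \eqref{eq:source}, in $\KK(H)\otimes C_K$ we have
\begin{equation}
\label{eq:small}
q_0\sim 1_n\otimes 1\ \text{ for some }1\leq n\leq N,\qquad q_{k,j}\precsim 1_N\otimes f_{k,j}.
\end{equation}

Let $I$ be the ideal of $E$ generated by $q_0$.
A tracial state $\tau$ on $C_K$ gives a bounded trace $\tau=\Tr\otimes\tau$ on $E$.
Define the trace $\tau_I$ on $E$ by $\tau_I(a):=\lim_i\tau(ae_i)$, where $(e_i)_i$ is an approximate unit of $I$.
It agrees with $\tau$ on $I$, so $\tau_I(c_{\alpha_0})=\nu$ by (a) and \eqref{eq:source}.
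By \eqref{eq:bound}, the coefficients of $c_{\alpha_{k,j}}$ have absolute value at most $N$.
Hence, (b) gives
\[
1\leq|\nu|\leq N\,\tau_I(q_{k,1}+q_{k,2})\qquad(k=1,\ldots,K).
\]

Now $\tau_I(q_{k,j})$ is the supremum of the values of $\tau$ on an increasing approximate unit of $q_{k,j}Iq_{k,j}$, and these values depend continuously on $\tau$.
Since the tracial state space of $C_K$ is compact, there are positive contractions $a_{k,j}\in q_{k,j}Iq_{k,j}$ with
\[
\min_\tau\tau(a_{k,1}+a_{k,2})>\frac{1}{2N}.
\]
The algebra $q_{k,j}Iq_{k,j}$ has an approximate unit consisting of finite sums $\sum_iy_iy_i^*$ with $y_i\in q_{k,j}Eq_0$.
We may therefore assume that $a_{k,j}=v_{k,j}v_{k,j}^*$ for contractive rows $v_{k,j}$ of a common length $M$ with entries in $q_{k,j}Eq_0$.
Then $v_{k,j}^*v_{k,j}$ belongs to $M_M(q_0Eq_0)$ and has the same traces as $a_{k,j}$.

Using partial isometries that implement \eqref{eq:small}, we identify $q_0Eq_0$ with an exact subalgebra of $M_n(C_K)$ containing the unit, and $v_{k,j}$ with an $N\times Mn$ matrix with entries in $f_{k,j}C_K$.
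Proposition~\ref{prp:noSelection} now gives $K\leq 256N^4(N^2+1)$, contrary to the choice of $K$.
\end{proof}

\section{\texorpdfstring{$C^*$-algebras}{C*-algebras} with an exact shape system}
\label{sec:exact}

In this section, we deduce the results stated in the introduction.

\begin{pgr}
\label{pgr:presentation}
Let $X$ be a compact, metrizable space, which we embed in $Q$.
Let $h$ be a strictly positive element of the kernel of $F\to C(X)$.
The ideals $J_m$ generated by $(mh-1)_+$ increase with $m$, and their union is dense in this kernel.
We have $F/J_m=F_{mh}$, and $mh$ vanishes on $X$.
\end{pgr}

\begin{thm}
\label{prp:morphism}
Let $D$ be a separable, exact \ca{}, let $X$ be a compact, metrizable space, and let $\varphi\colon D\to C(X)$ be semiprojective.
Then every element of $\varphi(D)$ is a limit of invertible functions.
\end{thm}
\begin{proof}
In the notation of \ref{pgr:presentation}, the morphism $\varphi$ lifts to $\psi\colon D\to F_{mh}$ for some $m$.
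Apply Theorem~\ref{prp:technical} to the exact algebra $\psi(D)+\CC1$.
\end{proof}

\begin{thm}
\label{prp:quotient}
Let $A$ be a separable \ca{} with an exact shape system.
If $C(X)\otimes\KK(H)$ is a quotient of $A$, for a compact, metrizable space $X$ and a nonzero Hilbert space $H$, then $\dim(X)\leq 1$.
\end{thm}
\begin{proof}
By \cite[Proposition~1.7]{Rie83}, it suffices to show that the invertible functions are dense in $C(X)$.
Let $g\in C(X)$ be a contraction, and let $\eps>0$.
In the notation of \ref{pgr:presentation}, lift $g$ to a contraction $a\in F$.
Let $e\in\KK(H)$ be a rank-one projection, and let $\delta\in(0,\eps)$.

Let $(A_k)_k$ be an exact shape system for $A$.
For large $k$, both $1\otimes e$ and $g\otimes e$ have distance less than $\delta$ from the image of $A_k$ in $C(X)\otimes\KK(H)$.
The morphism from $A_k$ to this algebra is semiprojective, so it lifts to $F_{mh}\otimes\KK(H)$ for some $m$.
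Let $E$ be the image of the lift, which is exact.
After increasing $m$, both $1\otimes e$ and $a\otimes e$ have distance less than $\delta$ from $E$.

If $\delta$ is small enough, depending only on $\eps$, then $E$ contains a projection so close to $1\otimes e$ that $1\otimes e\in uEu^*$ for a unitary $u$ in the unitization of $F_{mh}\otimes\KK(H)$ with $\|u-1\|<\eps$.
The corner of $uEu^*$ by $1\otimes e$ has the form $D\otimes e$, where $D\subseteq F_{mh}$ is exact and contains the unit.
It contains an element within $3\eps$ of $a\otimes e$.
By Theorem~\ref{prp:technical}, the distance from $g$ to the invertible functions is at most $3\eps$.
\end{proof}

Let $\Prim_n(A)$ be the space of kernels of $n$-dimensional irreducible representations of $A$.

\begin{cor}
If a separable \ca{} $A$ has an exact shape system, then $\dim(\Prim_n(A))\leq 1$ for every $n\geq 1$.
\end{cor}
\begin{proof}
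The space $\Prim_n(A)$ is the spectrum of an $n$-homogeneous ideal in a quotient of $A$.
Homogeneous algebras are locally trivial, so $\Prim_n(A)$ is covered by countably many compact sets $X$ for which this ideal maps onto $C(X)\otimes M_n$.
The target being unital, each such surjection extends to the quotient of $A$.
Now use Theorem~\ref{prp:quotient} and the countable sum theorem for covering dimension.
\end{proof}

\begin{thm}
\label{prp:commutative}
For a compact, metrizable space $X$, the following are equivalent:
\begin{enumerate}[\quad(1)]
\item $\dim(X)\leq 1$;
\item $C(X)$ is a sequential inductive limit of separable, nuclear, semiprojective \ca{s};
\item $C(X)$ has a nuclear shape system;
\item $C(X)$ has an exact shape system.
\end{enumerate}
\end{thm}
\begin{proof}
If $\dim(X)\leq 1$, then $X$ is an inverse limit of finite graphs by a theorem of Freudenthal; see \cite[Section~1.13]{Eng78}.
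The algebra of continuous functions on a finite graph is semiprojective; see \cite{ST12}.
Thus, (1) implies (2).
Clearly (2) implies (3), and (3) implies (4).
Finally, (4) implies (1) by Theorem~\ref{prp:quotient}.
\end{proof}

\begin{exa}
\label{exa:Thiel}
The algebras $C([0,1]^2)$ and $C_0(\mathbb{R}^2)\otimes\KK$ have strong shape systems; see Theorem~4.4 and Example~4.6 in \cite{Thi18}.
By Theorem~\ref{prp:quotient}, applied to subsequences, in every shape system for either of them all but finitely many algebras are non-exact.

Since $C([0,1]^2)$ is homotopy equivalent to $\CC$, neither the existence of a nuclear shape system nor that of a nuclear strong shape system is a homotopy invariant.
\end{exa}

The next result does not mention shape theory.
Its last part should be compared with Lin's theorem \cite{Lin97}, by which an almost normal contractive matrix is close to a normal one.

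\begin{cor}
\label{prp:lifting}
\leavevmode
\begin{enumerate}[\quad(1)]
\item
Let $B$ be the universal unital \ca{} generated by a contraction $x$, and let $B\to C(\TT)$ send $x$ to the canonical unitary.
Then every lift of this unitary to $B$ generates a non-exact \ca{}.
\item
The canonical morphism $C^*(\FF_2)\to C(\TT^2)$ is not surjective on any exact subalgebra.
\item
Let $\delta>0$, and let $B_\delta$ be the universal unital \ca{} generated by a contraction $x$ with $\|x^*x-xx^*\|\leq\delta$.
Then every $z\in B_\delta$ with $\|z-x\|<1$ generates a non-exact \ca{}.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\DD$ be the closed unit disc.
The morphisms $B\to C(\DD)$ and $B_\delta\to C(\DD)$ that send $x$ to the identity function are semiprojective.
Indeed, one first lifts the image of the unit to a projection, and then the image of $x$ to a contraction in the corresponding corner.
The self-commutator of this lift has norm less than $\delta$ at some later stage.
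The restrictions of these morphisms to subalgebras are semiprojective as well.

An element as in (1) or (3) is mapped to a function on $\DD$ that is invertible on $\TT$ with winding number one.
Such a function is not a limit of invertible functions on $\DD$, so Theorem~\ref{prp:morphism} applies.
For (2), use that $C^*(\FF_2)$ is semiprojective \cite{Bla85} and that the invertible functions are not dense in $C(\TT^2)$.
\end{proof}

The proof of Theorem~\ref{prp:technical} separates the levels $\Gamma_t$ by functional calculus for an element that is normal modulo the compacts.
This uses the commutative quotient, and the argument does not apply to simple algebras.
On the positive side, the strong shape systems for UCT-Kirchberg algebras described in \cite[Example~4.8]{Thi18} are nuclear.
We leave the stably finite case open.

\begin{qst}
Can a simple, unital AH-algebra with torsion in its $K_0$-group have a nuclear shape system?
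\end{qst}

\begin{thebibliography}{STW25}

\bibitem[Bla85]{Bla85}
B.~Blackadar, \emph{Shape theory for $C^*$-algebras}, Math. Scand. \textbf{56} (1985), 249--275.

\bibitem[BDF77]{BDF77}
L.~G. Brown, R.~G. Douglas, and P.~A. Fillmore, \emph{Extensions of $C^*$-algebras and $K$-homology}, Ann. of Math. (2) \textbf{105} (1977), 265--324.

\bibitem[Bro06]{Bro06}
N.~P. Brown, \emph{Invariant means and finite representation theory of $C^*$-algebras}, Mem. Amer. Math. Soc. \textbf{184} (2006), no.~865.

\bibitem[BO08]{BO08}
N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. \textbf{88}, Amer. Math. Soc., 2008.

\bibitem[CE76]{CE76}
M.-D. Choi and E.~G. Effros, \emph{The completely positive lifting problem for $C^*$-algebras}, Ann. of Math. (2) \textbf{104} (1976), 585--609.

\bibitem[End16]{End16}
D.~Enders, \emph{A characterization of semiprojectivity for subhomogeneous $C^*$-algebras}, Doc. Math. \textbf{21} (2016), 987--1049.

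\bibitem[Eng78]{Eng78}
R.~Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem[Ful97]{Ful97}
W.~Fulton, \emph{Young tableaux}, London Math. Soc. Stud. Texts \textbf{35}, Cambridge Univ. Press, 1997.

\bibitem[HR00]{HR00}
N.~Higson and J.~Roe, \emph{Analytic $K$-homology}, Oxford Univ. Press, 2000.

\bibitem[Lin97]{Lin97}
H.~Lin, \emph{Almost commuting selfadjoint matrices and applications}, Fields Inst. Commun. \textbf{13} (1997), 193--233.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford Univ. Press, 1995.

\bibitem[Pis14]{Pis14}
G.~Pisier, \emph{Quantum expanders and geometry of operator spaces}, J. Eur. Math. Soc. \textbf{16} (2014), 1183--1219.

\bibitem[Rie83]{Rie83}
M.~A. Rieffel, \emph{Dimension and stable rank in the $K$-theory of $C^*$-algebras}, Proc. London Math. Soc. (3) \textbf{46} (1983), 301--333.

\bibitem[STW25]{STW25}
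C.~Schafhauser, A.~Tikuisis, and S.~White, \emph{Nuclear $C^*$-algebras: 99 problems}, arXiv:2506.10902, 2025.

\bibitem[ST12]{ST12}
A.~P.~W. S{\o}rensen and H.~Thiel, \emph{A characterization of semiprojectivity for commutative $C^*$-algebras}, Proc. Lond. Math. Soc. (3) \textbf{105} (2012), 1021--1046.

\bibitem[Thi18]{Thi18}
H.~Thiel, \emph{Inductive limits of semiprojective $C^*$-algebras}, arXiv:1804.04908, 2018.

\bibitem[Tom26]{Tom26}
A.~S. Toms, \emph{Schubert calculus and uniform property $\Gamma$}, arXiv:2606.12188, 2026.

\bibitem[Vil98]{Vil98}
J.~Villadsen, \emph{Simple $C^*$-algebras with perforation}, J. Funct. Anal. \textbf{154} (1998), 110--116.

\end{thebibliography}

\end{document}
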